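\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wrap}{\operatorname{wrap}}

\newcommand{\Pass}[5]{
  \draw[#2] (#4,#5) .. controls +(0,.5) and +(0,-.5) .. (#3,#5+1);
  \fill[white] ({(#3+#4)/2},#5+.5) circle (.17);
  \draw[#1] (#3,#5) .. controls +(0,.5) and +(0,-.5) .. (#4,#5+1);}
\newcommand{\Tangle}[3]{
  \draw[#1] (1,-.8)--(1,1) (6,-.8)--(6,1) (3,5) arc (180:0:.5);
  \draw[#2] (2,-.8)--(2,0) (5,-.8)--(5,0) (3,1)--(3,4) (4,1)--(4,4)
            (1,6)--(1,6.5) (6,6)--(6,6.5);
  \draw[#3] (1,4)--(1,5) (6,4)--(6,5) (2,6)--(2,6.5) (5,6)--(5,6.5)
            (3,0) arc (180:360:.5);
  \Pass{#3}{#2}{3}{2}{0}\Pass{#3}{#2}{4}{5}{0}
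  \Pass{#1}{#3}{1}{2}{1}\Pass{#1}{#3}{6}{5}{1}
  \Pass{#3}{#1}{1}{2}{2}\Pass{#3}{#1}{6}{5}{2}
  \Pass{#1}{#3}{1}{2}{3}\Pass{#1}{#3}{6}{5}{3}
  \Pass{#2}{#1}{3}{2}{4}\Pass{#2}{#1}{4}{5}{4}
  \Pass{#3}{#2}{1}{2}{5}\Pass{#2}{#3}{5}{6}{5}
  \draw[gray,thin,dashed] (.4,-.8)--(6.6,-.8) (.4,6.5)--(6.6,6.5);}

\title[The wrapping number conjecture and a Fox coloring]{An elementary proof of Ren's counterexample\\ to the wrapping number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren disproved the wrapping number conjecture using a knot in the solid torus drawn with twelve crossings. We give an elementary proof of this theorem, in which the wrapping number is determined by a Fox $5$-coloring in the infinite cyclic cover.
\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a link in $S^1\times B^2$. The least number of points in which a transverse meridional disk can meet $L$ is the \emph{wrapping number} $\wrap(L)$.

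We draw tangles in a vertical strip and stack the factors of a product from bottom to top. Let $u_i$ be the crossingless tangle that inserts a cup at positions $i,i+1$, let $u_i^*$ be the corresponding cap, and put $E_i=u_i^*u_i$. In the braid generator $\sigma_i$, the strand starting at lower position $i$ passes over the one starting at lower position $i+1$. The Kauffman bracket relations say that
\[
\sigma_i^{\pm1}=A^{\pm1}+A^{\mp1}E_i
\]
and that a contractible circle is worth $\delta=-A^2-A^{-2}$. They reduce an annular diagram of $L$ to a polynomial $\langle L\rangle\in\Z[A^{\pm1}][z]$, in which $z^r$ stands for $r$ parallel essential circles. The \emph{annular degree} $\deg_z\langle L\rangle$ is independent of the diagram and is at most $\wrap(L)$. Hoste and Przytycki expected this bound to be sharp.

\begin{Conj}[Wrapping number conjecture {\cite[Conjecture~4]{HP95}}]\label{conj}
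The equality $\deg_z\langle L\rangle=\wrap(L)$ holds for all links $L\subset S^1\times B^2$.
\end{Conj}

Ren \cite{Ren26} refuted this with the knot $K$ obtained by gluing the top edge to the bottom edge of the tangle
\begin{equation}\label{eq:T}
T=u_3\cdot\alpha\cdot\sigma_1^3\sigma_5^{-3}\cdot\alpha\cdot\sigma_1\sigma_5\cdot u_3^*,
\qquad \alpha=\sigma_2^{-1}\sigma_4 .
\end{equation}
Here the braids have six strands, so $T$ has four endpoints on each edge; see Figure~\ref{fig:T}.

\begin{Thm}[Ren {\cite[Theorem~1.2]{Ren26}}]\label{thm}
We have
\[
\deg_z\langle K\rangle\leq2\qquad\text{and}\qquad\wrap(K)=4,
\]
so Conjecture~\ref{conj} fails for $K$.
\end{Thm}

The substantial tools in \cite{Ren26} go into the bound $\wrap(K)\geq4$. It is obtained there from a nonzero class in annular Khovanov homology, and again from a computer certificate of hyperbolicity. A computer calculation of the bracket of a $2$-cable is also reported to give it. For earlier computations of annular Khovanov homology in the degree of the wrapping number, see \cite{Mar21,DZ25}.

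Our proof of this bound needs only the invariance of Fox colorability. The lifts of $K$ to $\R\times B^2$ form a chain of circles. Three consecutive circles have a nonconstant $5$-coloring, but two consecutive circles do not. If $\wrap(K)$ were less than four, we could cut the coloring of three circles along a meridional disk and get a nonconstant coloring of two. Everything this argument needs to know about $K$ is in the five rows of Table~\ref{tab}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.72,line width=.9pt]
  \Tangle{blue!75!black}{black}{red!80!black}
  \node[blue!75!black] at (1,-1.2) {$N$};\node[blue!75!black] at (6,-1.2) {$N$};
  \node at (2,-1.2) {$S$};\node at (5,-1.2) {$S$};
  \node at (1,6.9) {$S$};\node at (6,6.9) {$S$};
  \node[red!80!black] at (2,6.9) {$U$};\node[red!80!black] at (5,6.9) {$U$};
  \node at (6.2,5.5) {$\star$};
  \node at (8.25,.5) {$\alpha$};
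  \node at (8.25,2.5) {$\sigma_1^3\sigma_5^{-3}$};
  \node at (8.25,4.5) {$\alpha$};
  \node at (8.25,5.5) {$\sigma_1\sigma_5$};
  \begin{scope}[shift={(9.5,0)},
    every node/.style={fill=white,inner sep=1pt,font=\scriptsize}]
    \Tangle{gray}{gray}{gray}
    \foreach \y/\row in {0/{0,0,1,1,0,0},1/{0,1,2,2,1,0},2/{4,0,2,2,0,4},3/{3,4,2,2,4,3},4/{2,3,2,2,3,2},5/{2,2,1,1,2,2}}{
      \foreach \col [count=\x] in \row {\node at (\x,\y) {$\col$};}}
    \foreach \x in {1,2,5,6}{\node at (\x,6.1) {$2$};}
  \end{scope}
\end{tikzpicture}
\caption{The tangle $T$, with its parts $N,S,U$ on the left and a coloring modulo $5$ on the right. Gluing the dashed edges gives $K$.}
\label{fig:T}
\end{figure}

Section~\ref{sec:degree} bounds the annular degree. It is a rearrangement of Ren's direct computation, carried out in the Temperley--Lieb quotient of \cite[Section~2.2]{Ren26}. Expanding the two triple twists first leaves three terms with a common factor, so the whole calculation takes a few lines. Section~\ref{sec:wrap} contains the new argument for the wrapping number. Neither section assumes a result of \cite{Ren26}.

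\begin{Rmk}
Two of our devices are borrowed. Passing to a cyclic cover is a classical way to bound the wrapping numbers of the Whitehead and Bing patterns; see \cite[Section~5]{AGRW17}. Extending a coloring of a tangle by constants to a link containing it is an observation of Silver, recorded by Krebes \cite[Section~13]{Kre99}. We use it with one constant below the tangle and another above.
\end{Rmk}

\subsection*{Statement on AI use}
This note was produced by an AI model, and no mathematical software was used. Ren credits GPT-6 Astra with the discovery of $K$.

\section{Annular degree}\label{sec:degree}
Write $\equiv$ for equality modulo the bracket relations and the span of the crossingless tangles with at most two through strands. Stacking cannot increase the number of through strands, so $\equiv$ respects products. The annular closure of such a tangle has at most two essential circles, so our aim is $T\equiv0$. Sliding the cap in \eqref{eq:T} below the last two crossings gives $T=T'\sigma_1\sigma_3$, where
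\[
T'=(u_3\alpha)(\sigma_1^3\sigma_5^{-3})(\alpha u_3^*).
\]
We show that $T'\equiv0$.

A cup followed by a cap forms a circle, a zigzag, or a tangle with two through strands:
\begin{equation}\label{eq:pair}
u_iu_i^*=\delta,\qquad u_iu_{i\pm1}^*=1,\qquad u_iu_j^*\equiv0\quad(|i-j|\geq2).
\end{equation}
Since $\alpha\equiv1+A^2E_2+A^{-2}E_4$, the outer factors of $T'$ are
\[
u_3\alpha\equiv w:=A^2u_2+u_3+A^{-2}u_4,\qquad
\alpha u_3^*\equiv w^*:=A^2u_2^*+u_3^*+A^{-2}u_4^*.
\]
Put $q=A^4-1+A^{-4}$. From $E_i^2=\delta E_i$ we get $\sigma_i^{\pm3}=A^{\pm3}+A^{\mp3}qE_i$. As $E_1E_5\equiv0$, the middle factor is
\[
\sigma_1^3\sigma_5^{-3}\equiv1+A^{-6}qE_1+A^6qE_5.
\]
Now \eqref{eq:pair} gives
\[
ww^*\equiv\delta(A^4+1+A^{-4})+2(A^2+A^{-2})=\delta q,\qquad
wE_1w^*\equiv A^4,\qquad wE_5w^*\equiv A^{-4}.
\]
Therefore $T'\equiv q(\delta+A^{-2}+A^2)=0$, and $\deg_z\langle K\rangle\leq2$.

\section{Wrapping number}\label{sec:wrap}
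The bottom edge of $T$ gives a meridional disk meeting $K$ in four points. We must rule out disks with fewer.

A \emph{coloring} of a diagram labels its arcs by elements of $\Z/5$ so that, at each crossing, the two under-colors add up to twice the over-color. Read upward, the rule is
\begin{equation}\label{eq:rule}
\sigma_i\colon(x,y)\mapsto(2x-y,\,x),\qquad
\sigma_i^{-1}\colon(x,y)\mapsto(y,\,2y-x).
\end{equation}
Call a link in $\R^3$ \emph{colorable} if its diagram has a nonconstant coloring. This property is unchanged by Reidemeister moves; see, for instance, \cite{Prz98}.

\subsection{Coloring the lifts}
The tangle $T$ has three parts. An arc $N$ joins the outer lower endpoints, an arc $U$ joins the inner upper endpoints, and a pair of arcs $S$ runs from the inner lower endpoints to the outer upper ones. Table~\ref{tab} follows them through \eqref{eq:T}. Its last column, computed by \eqref{eq:rule}, is a coloring of $T$ with all lower endpoints colored $0$ and all upper endpoints colored $2$.

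\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|c}
factor & its crossings & parts just above it & colors just above it\\ \hline
$u_3$ & none & $N\,S\,U\,U\,S\,N$ & $0\ 0\ 1\ 1\ 0\ 0$\\
$\alpha$ & $U$ over $S$, twice & $N\,U\,S\,S\,U\,N$ & $0\ 1\ 2\ 2\ 1\ 0$\\
$\sigma_1^3\sigma_5^{-3}$ & six between $N$ and $U$ & $U\,N\,S\,S\,N\,U$ & $2\ 3\ 2\ 2\ 3\ 2$\\
$\alpha$ & $S$ over $N$, twice & $U\,S\,N\,N\,S\,U$ & $2\ 2\ 1\ 1\ 2\ 2$\\
$\sigma_1\sigma_5$ & $U$ over $S$; $S$ over $U$ $(\star)$ & $S\,U\,N\,N\,U\,S$ & $2\ 2\ 1\ 1\ 2\ 2$
\end{tabular}
\medskip
\caption{The factors of $T$, starting from the bottom. The final cap joins the two middle strands, both colored $1$.}
\label{tab}
\end{table}

The preimage of $K$ in $\R\times B^2\subset\R^3$ is a stack of copies $T_n=N_n\cup S_n\cup U_n$ of $T$, numbered upward by $n\in\Z$. Its components are the circles
\[
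C_n=U_{n-1}\cup S_n\cup N_{n+1}.
\]
Each projects homeomorphically onto $K$, and the deck translation carries $C_n$ to $C_{n+1}$.

\smallskip
(a) \emph{The link $C_{-1}\cup C_0\cup C_1$ is colorable.} It contains all of $T_0$. Color $T_0$ as in the table, everything below it by $0$, and everything above it by $2$.

\smallskip
(b) \emph{The link $C_n\cup C_{n+1}$ is not colorable.} Its only crossings are those of $S_n$ with $U_n$ and those of $N_{n+1}$ with $S_{n+1}$. By the table, $C_{n+1}$ passes over $C_n$ at all of them except the one marked $\star$. So $C_{n+1}$ is a single arc of the diagram, with some color $c$. At $\star$ both under-colors are $c$, so an arc of $C_n$ has color $c$ too. Since $C_n$ passes under nothing but $C_{n+1}$, it keeps this color all the way around.

\subsection{Cutting along a disk}
Suppose that $\wrap(K)\leq3$. Isotope $K$ so that its diagram crosses a radial segment of the annulus transversely in at most three points, and lift this isotopy to $\R\times B^2$. Statements (a) and (b) still hold, and $C_{n+1}$ is still the translate of $C_n$.

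The segment lifts to a family of equally spaced horizontal lines across the strip. The circle $C_0$ meets each line an even number of times, and meets them at most three times in total. It must meet some line, for otherwise a line would separate $C_0$ from $C_1$, and giving these circles different colors would contradict (b). Hence $C_0$ meets exactly one line $\ell$, in two points. By translation, $C_{-1}$ lies entirely below $\ell$ and $C_1$ lies entirely above it.

By (a), the new diagram of $C_{-1}\cup C_0\cup C_1$ has a nonconstant coloring. Sweep a horizontal line across this diagram. The alternating sum of the colors along the line is unchanged at cups and caps, and also at crossings by \eqref{eq:rule}, so it is always zero. Thus the two points on $\ell$ have the same color $c$.

Some color other than $c$ occurs on one side of $\ell$. Leave that side alone. On the opposite side, erase whichever of $C_{-1}$ and $C_1$ lies there, and recolor what remains of that side by $c$. The result is a nonconstant coloring of $C_{-1}\cup C_0$ or of $C_0\cup C_1$, contradicting (b). So $\wrap(K)=4$, which completes the proof of Theorem~\ref{thm}.\qed

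\begin{thebibliography}{AGRW17}

\bibitem[AGRW17]{AGRW17}
K.~B. Andrist, D.~J. Garity, D.~D. Repov\v{s}, and D.~G. Wright, \emph{New techniques for computing geometric index}, arXiv:1711.04267 (2017).

\bibitem[DZ25]{DZ25}
B.~Daniels and M.~Zhang, \emph{On the categorified wrapping number conjecture}, arXiv:2501.02623 (2025).

\bibitem[HP95]{HP95}
J.~Hoste and J.~H. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications \textbf{4} (1995), 411--427.

\bibitem[Kre99]{Kre99}
D.~A. Krebes, \emph{An obstruction to embedding $4$-tangles in links}, J. Knot Theory Ramifications \textbf{8} (1999), 321--352; arXiv:math/9902119.

\bibitem[Mar21]{Mar21}
G.~Martin, \emph{Annular Khovanov homology and meridional disks}, arXiv:2103.01269 (2021).

\bibitem[Prz98]{Prz98}
J.~H. Przytycki, \emph{$3$-coloring and other elementary invariants of knots}, Knot Theory, Banach Center Publ. \textbf{42} (1998), 275--295.

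\bibitem[Ren26]{Ren26}
Q.~Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084 (2026).

\end{thebibliography}

\end{document}
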